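\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Lines}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\INV}{\operatorname{INV}^+}
\newcommand{\Wid}{W^{1,p}_{\id}}
\newcommand{\Hbar}{\overline{H\cap W^{1,p}_{\id}}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1. #2.} }

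\begin{document}

\title[Limits of planar Sobolev homeomorphisms]{Point-wise characterizations of limits of planar Sobolev homeomorphisms: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell described the $W^{1,p}$ closure of planar homeomorphisms in three ways: by quasi-monotonicity, by a three-curve condition, and by a separation property called QM. We give a short proof that the first condition characterizes the closure and that the other two are necessary. For $p<2$ those two are not sufficient as stated, and we give a counterexample to each. We prove that they become sufficient when one test curve is replaced by finitely many, and a pair of continua by a finite family. The proofs use a conformal parametrization of the graph and plane topology in place of Sobolev extension theorems and degree theory.
\end{abstract}

\maketitle

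\section{Introduction}

In non-linear elasticity one minimizes energy among homeomorphisms, and the limit of a minimizing sequence need be neither injective nor continuous. One would like to recognize these limits. We study the question on $Q=[-1,1]^2$ with identity boundary values. For uniform limits the answer is classical.

\begin{definition}
A continuous surjection $g:Q\to Q$ is \emph{monotone} if $g^{-1}(y)$ is connected for every $y\in Q$.
\end{definition}

\begin{thm}[Youngs \cite{Y}]\label{Youngs}
A map $g:Q\to Q$ is monotone if and only if it is a uniform limit of homeomorphisms of $Q$.
\end{thm}

Iwaniec and Onninen \cite{IO} showed that for $p\geq2$ the $W^{1,p}$ limits of planar homeomorphisms are the monotone Sobolev maps. For $p<2$ cavities may open. De Philippis and Pratelli \cite{DPP} proved that the weak and strong closures still coincide; we denote this closure by $\Hbar$. They characterized it by the no-crossing condition, which asks for injective approximations on systems of curves. Approximations on single curves are not enough \cite{CPR}.

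Campbell \cite{C} proposed three conditions closer to monotonicity, which we define in Section~\ref{Conditions}. Theorem~A of \cite{C} asserts that for $p\in[1,2]$ and $u\in\Wid$ the following are equivalent:
\begin{enumerate}
\item[a)] $u\in\Hbar$;
\item[b)] $u$ is quasi-monotone, that is, equal to a monotone map outside sets of arbitrarily small length;
\item[c)] $u$ has the three-curve property: given a curve $\varphi$ in the domain and a curve $\psi$ in the target, some arc crosses $\varphi$ in the pattern in which $\psi$ crosses $u\circ\varphi$;
\item[d)] $u$ has the QM property: it satisfies the $\INV$ condition, and the preimages of two disjoint continua can be pulled apart near the discontinuities of $u$.
\end{enumerate}

That statement cannot be proved as it stands, because two of its implications are false. To repair them we use the following conditions:
\begin{enumerate}
\item[c*)] the three-curve property with finitely many curves $\varphi$ at once;
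\item[d*)] the separation property in d) for finitely many continua at once.
\end{enumerate}
Condition d*) is the one that the proof in \cite{C} actually invokes; a remark there claims that it follows from the case of pairs. Our results are as follows.

\begin{thmx}\label{Main}
Let $p\in[1,\infty)$ and $u\in\Wid$. Then {\rm a)}, {\rm b)}, {\rm c*)} and {\rm d*)} are equivalent, and they imply {\rm c)} and {\rm d)}.
\end{thmx}

\begin{thmx}\label{Counter}
Let $p\in[1,2)$. Neither {\rm c)} nor {\rm d)} implies {\rm a)}.
\end{thmx}

We do not discuss the sufficiency of c) and d) for $p=2$, where the closure is known from \cite{IO}. All our references to \cite{C} are to the arXiv text of January 2024, which we have not compared with the journal version.

Like \cite{C}, we rely on the theorems of Youngs and of De Philippis and Pratelli. We use no result of \cite{C}, and we need none of its nested grids with energy estimates, piecewise linearization, Sobolev extension theorems or degree arguments.

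Several of our devices are borrowed. The oscillation estimate in Lemma~\ref{LineLemma} and the transversal grids in the target come from \cite{DPP}. Threading one curve through such a grid is an idea of \cite{C}. Conformal parametrization with three fixed points is the classical approach to Plateau's problem \cite{Co}. The separating curve of Section~\ref{SecQM} is familiar in graph drawing \cite{BKM}; see \cite{FK} for the related problem of approximating maps of graphs by embeddings. Example~\ref{ExOne} is a variation on the examples of \cite{CPR} and \cite[Section~5.2]{DPP}.

\subsection{Plan of the paper and outline of the proof of Theorem~\ref{Main}}
Section~\ref{Prelim} contains the definitions and reduces a) to approximation by homeomorphisms on finitely many lines. Sections \ref{SecMon}, \ref{SecThree} and \ref{SecQM} treat b), c*) and d*) in turn. Section~\ref{SecEx} proves Theorem~\ref{Counter}.

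$\mathrm{a)}\Rightarrow\mathrm{b)}$. The graphs of the approximating diffeomorphisms have bounded area. Their conformal parametrizations converge, and give $u\circ\alpha=\beta$ with $\alpha$ and $\beta$ monotone. We then make $\alpha$ injective over the exceptional set.

$\mathrm{b)}\Rightarrow\mathrm{a)}$. Almost every line avoids the exceptional sets, so Theorem~\ref{Youngs} applies.

$\mathrm{a)}\Rightarrow\mathrm{c*)},\mathrm{d*)}$. We pull back the test objects by a homeomorphism close to $u$.

$\mathrm{c*)}\Rightarrow\mathrm{a)}$. A cross-cut of the target that passes through enough points cuts the image of a grid into small pieces. The third curve shows that these pieces can be drawn disjointly.

$\mathrm{d*)}\Rightarrow\mathrm{a)}$. Two continua, one on each side of the cross-cut, produce the third curve. Parallel copies of initial parts of the cross-cut force its order.

\section{Preliminaries}\label{Prelim}

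\subsection{Sobolev spaces and known results}
We write $u\in\Wid$ if $u-\id\in W^{1,p}_0((-1,1)^2,\er^2)$, and we always extend $u$ by the identity to $\er^2$. For a closed square $X$, let $H(X)$ be the group of homeomorphisms of $\er^2$ that are the identity outside $X$. Thus $\Hbar$ is the closure of $H(Q)\cap\Wid$. The convex hull is denoted by $\co$. The set
\[
S=\Big\{x:\ \limsup_{r\to0}\frac1r\int_{B(x,r)}|Du|>0\Big\}
\]
satisfies $\Haus^1(S)=0$, and by H\"older's inequality $\Haus^{2-p}(S)=0$ if $p\le2$; see \cite[Section~2.4.3]{EG}.

We identify an injective curve with its image. A \emph{cross-cut} of a disc is an arc whose ends lie on the boundary and whose other points are interior. A continuum is \emph{non-separating} if its complement in $\er^2$ is connected; it then has arbitrarily small neighbourhoods that are Jordan domains. We use the Sch\"onflies theorem freely.

The $\INV$ condition, a variant of the condition of \cite{MS}, and the multivalued map $u_{\rm multi}$ are defined in \cite[Section~2.1]{DPP}. The set $u_{\rm multi}(x)$ consists of the limits of points lying on, or wound around by, the images of shrinking loops about $x$. It equals $\{u(x)\}$ at points of continuity. We need only the following facts.

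\begin{thm}[{\cite[Theorems 1.1, A, B, Corollary 2.7, Lemma 2.8]{DPP}}]\label{DPPthm}
Let $u\in\Wid$.
\begin{enumerate}
\item If $u\in\Hbar$, then $u$ satisfies $\INV$ and is a strong $W^{1,p}$ limit of smooth diffeomorphisms of $Q$ that fix $\partial Q$ pointwise.
\item Suppose that a representative $u:Q\to Q$ fixes $\partial Q$ pointwise and is continuous at each point outside an $\Haus^1$-null set. If on every compact subset of $Q$ avoiding this set $u$ is a uniform limit of maps in $H(Q)$, then $u\in\Hbar$.
\item If $u(Q)\subset Q$ and $\{x:y\in u_{\rm multi}(x)\}$ is connected for every $y$, then $u$ satisfies $\INV$.
\end{enumerate}
\end{thm}

We also use the local form of Theorem~\ref{Youngs}.

\begin{thm}\label{LocalYoungs}
Let $\alpha:Q\to Q$ be monotone and let $U$ be relatively open in $Q$. There is a continuous $\tilde\alpha:Q\to Q$ that equals $\alpha$ outside $\alpha^{-1}(U)$ and maps $\alpha^{-1}(U)$ homeomorphically onto $U$.
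\end{thm}

This is the two-dimensional case of \cite[Theorem~A]{Si}: a proper cell-like map of surfaces, which restricts to a cell-like map of their boundaries, is approximable by homeomorphisms within any positive continuous error function. One applies it to $\alpha:\alpha^{-1}(U)\to U$ with the error $\dist(\alpha(\cdot),Q\setminus U)$.

\subsection{The monotonicity-type conditions}\label{Conditions}
Each condition refers to a representative of $u$ and to open sets $U_\delta$, $\delta>0$, such that $\Haus^1_\delta(U_\delta)<\delta$ and $u|_{Q\setminus U_\delta}$ is continuous. A condition holds if it holds for some such choice. When a) holds, our proofs work for every choice with $U_\delta\supset S$.

\begin{definition}
The map $u$ is \emph{quasi-monotone} if it is continuous outside an $\Haus^1$-null set and, for each $\delta$, agrees on $Q\setminus U_\delta$ with a monotone map $g_\delta:Q\to Q$.
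\end{definition}

\begin{definition}\label{DefThree}
Let $\varphi_1,\dots,\varphi_N,\psi:[0,1]\to\er^2$ be injective Lipschitz curves such that $\Gamma=\bigcup_i\varphi_i$ avoids some $U_\delta$. They form a \emph{good system} if
\begin{enumerate}
\item $F=\Gamma\cap u^{-1}(\psi)$ is finite and each of its points lies on only one $\varphi_i$;
\item whenever $u(\varphi_i(s))=\psi(t)$, the derivatives $\varphi_i'(s)$, $(u\circ\varphi_i)'(s)$ and $\psi'(t)$ exist, the first is non-zero, and the last two are linearly independent.
\end{enumerate}
Let $y_1,\dots,y_m$ be the points of $u(F)$ in their order on $\psi$, and put $F_j=F\cap u^{-1}(y_j)$. A \emph{third curve} is an injective Lipschitz curve $\gamma$ such that $\gamma\cap\Gamma=F$, $\gamma$ visits $F_1,\dots,F_m$ in this order, and at each point of $F$ it has a derivative transversal to $\Gamma$.

Condition c*) says that every good system has a third curve. Condition c) is the case $N=1$, with all three curves in $Q$.
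\end{definition}

\begin{definition}\label{DefQM}
Pairwise disjoint non-separating continua $C_1,\dots,C_n\subset\er^2$ are \emph{separated by $u$} if for all $r,\delta>0$ there are Jordan domains $V_i$ with pairwise disjoint closures such that
\[
u^{-1}(C_i)\setminus U_\delta\subset V_i,\qquad \overline{V_i}\subset u^{-1}\big(C_i+B(0,r)\big)\cup U_\delta .
\]
Condition d*) says that every such finite family is separated by $u$. Condition d) says that $u$ satisfies $\INV$ and separates every such pair in $(-1,1)^2$.
\end{definition}

\begin{remarks}
We record how we read \cite{C}.
\begin{enumerate}
\item Derivatives are two-sided, so intersections occur at interior parameter values. The requirement $\gamma\cap\Gamma=F$ appears in the sentence introducing the definition in \cite{C}.
\item The definition of QM in \cite{C} asks the complement of $C_1\cup C_2$ to be simply connected, which no pair of continua in the open square satisfies. Its proofs use ``connected'', and so do we.
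\item In \cite{C} preimages are taken under $u_{\rm multi}$. An $\INV$ map is continuous outside an $\Haus^1$-null set \cite[Lemma~2.5]{DPP}, which almost every line avoids, so this makes no difference to our arguments.
\item In c*) and d*) the test objects may leave $Q$. This replaces the assumption, made in the proofs of \cite{C}, that $u$ is the identity near $\partial Q$. Our counterexamples remain valid when the test objects may leave $Q$.
\end{enumerate}
\end{remarks}

\subsection{Approximation on lines}
A \emph{full family} $\Lines$ consists of almost all horizontal and almost all vertical lines, with $u$ absolutely continuous on each of them. Consider the property
\begin{enumerate}
\item[(L)] for any finitely many lines of $\Lines$, any $\eps>0$ and any $\lambda>1$, there is $h\in H(\lambda Q)$ with $|h-u|<\eps$ on these lines.
\end{enumerate}

\begin{lemma}\label{LineLemma}
Condition {\rm a)} holds if and only if {\rm (L)} holds for some full family. In that case $u$ has a representative that is continuous at each point outside $S$, and there are $h_k\in H(Q)$, diffeomorphisms of $Q$ bounded in $W^{1,1}(Q)$, such that
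\begin{equation}\label{ContConv}
h_k(x_k)\to u(x)\quad\text{whenever } x_k\to x\notin S .
\end{equation}
In particular $h_k\to u$ uniformly on compact sets that avoid $S$.
\end{lemma}

\begin{proof}
Assume (L), and let $R$ denote a rectangle with sides on lines of $\Lines$. Every homeomorphism $h$ satisfies $h(R)\subset\co h(\partial R)$. Hence $u(x)\in\co u(\partial R)$ for each $x\in R$ lying on a line of $\Lines$. At the remaining points of $\inter Q$, redefine $u$ as one of its cluster values along these lines. Then $u(\inter R)\subset\co u(\partial R)$ for all $R$, and so $u(Q)\subset Q$. Moreover, if $\diam u(\partial R)<\eps$ and $|h-u|<\eps$ on $\partial R$, then
\begin{equation}\label{Osc}
|h(x')-u(x)|<2\eps\qquad\text{for all }x,x'\in\inter R.
\end{equation}

By Fubini's theorem, for all $x$ and $r$ there is an $R$ with $x\in\inter R$ and
\[
\diam u(\partial R)\le \frac Cr\int_{B(x,2r)}|Du|.
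\]
For $x\notin S$ the right side tends to $0$ with $r$, so $u$ is continuous at $x$. Cover a compact set $K\subset Q\setminus S$ by the interiors of finitely many rectangles with $\diam u(\partial R)<\eps$. Apply (L) to their sides, with $\lambda$ so close to $1$ that $x$ and $\lambda x$ lie in the interior of a common rectangle for each $x\in K$. By \eqref{Osc}, the map $x\mapsto h(\lambda x)/\lambda$, which belongs to $H(Q)$, is within $2\eps+2(\lambda-1)$ of $u$ on $K$. Theorem~\ref{DPPthm}(2) gives a).

Conversely, a) provides diffeomorphisms with $\sum_k\|h_k-u\|_{W^{1,1}}<\infty$. By Fubini's theorem they converge uniformly on almost every line. This gives (L), and \eqref{Osc} then gives \eqref{ContConv}.
\end{proof}

Now let sets $U_\delta$ be given as in Section~\ref{Conditions}. Their projections on the axes have measure less than $\delta$. By the Borel--Cantelli lemma, almost every horizontal or vertical line avoids $U_{2^{-n}}$ for all large $n$. On such a line $u$ is continuous within $Q$, so on almost every one it is absolutely continuous. We call the lines with both properties \emph{admissible}. They form a full family, and any finitely many of them avoid a common $U_\delta$.

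\section{Proof of the monotonicity theorem}\label{SecMon}

\begin{thm}\label{MonThm}
If {\rm a)} holds, then for every open $U\supset S$ there is a monotone $g:Q\to Q$ with $g=u$ on $Q\setminus U$. In particular {\rm a)} implies {\rm b)}. Conversely, {\rm b)} implies {\rm a)}.
\end{thm}

\begin{proof}
Assume a) and take $h_k$ from Lemma~\ref{LineLemma}. The graph of $h_k$ induces the metric $G_k=I+Dh_k^TDh_k$ on $Q$. By the measurable Riemann mapping theorem \cite{AIM}, there is a quasiconformal homeomorphism $\alpha_k:Q\to Q$ that fixes three given corners and is conformal from the Euclidean metric to $G_k$. Put $\beta_k=h_k\circ\alpha_k$. For a conformal parametrization the Dirichlet integral is twice the area, so
\[
\int_Q|D\alpha_k|^2+|D\beta_k|^2=2\int_Q\sqrt{\det G_k}\le2\int_Q\big(1+|Dh_k|+|\det Dh_k|\big)\le C .
\]

Homeomorphisms of $Q$ that fix three corners and have bounded Dirichlet integrals are equicontinuous. This is the Courant--Lebesgue lemma \cite{Co}: each point is the centre of a square of side between $\rho$ and $\sqrt\rho$ whose boundary, within $Q$, has an image of length $O(|\log\rho|^{-1/2})$. This image cuts off a small part of $Q$, and the fixed corners force that part to be the image of the small square.

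Along a subsequence, therefore, $\alpha_k\to\alpha$ and $\beta_k\to\beta$ uniformly, and $\alpha,\beta$ are monotone. By \eqref{ContConv},
\[
\beta(z)=\lim_k h_k(\alpha_k(z))=u(\alpha(z))\qquad\text{whenever }\alpha(z)\notin S .
\]
Let $\tilde\alpha$ be given by Theorem~\ref{LocalYoungs} for $U\cap Q$. Its fibre over a point of $U$ is a single point. Its fibre over $x\notin U$ is $\alpha^{-1}(x)$, on which $\beta=u(x)$. Since $\tilde\alpha$ is a quotient map, $\beta=g\circ\tilde\alpha$ for a continuous surjection $g:Q\to Q$, and $g=u$ outside $U$. Each fibre $g^{-1}(y)=\tilde\alpha(\beta^{-1}(y))$ is connected, so $g$ is monotone.

Now assume b), and let finitely many admissible lines and a small $\eps$ be given. Adding lines, we may suppose that they meet $\partial Q$ in an $\eps$-dense set. They avoid some $U_\delta$. Theorem~\ref{Youngs}, applied to $g_\delta$, gives a homeomorphism $h$ of $Q$ with $|h-u|<\eps$ on their parts in $Q$. The homeomorphism $h|_{\partial Q}$ moves each point of an $\eps$-dense set by less than $\eps$, so it moves every point by at most $C\eps$. Following $h$ by the radial extension of $(h|_{\partial Q})^{-1}$ gives a map in $H(Q)$ that is within $(C+1)\eps$ of $u$ on the lines. Thus (L) holds.
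\end{proof}

For $p\le2$ we may choose $U$ with $\Haus^{2-p}_\delta(U)<\delta$, which recovers the sharper form of a)$\,\Rightarrow\,$b) in \cite[Theorem~3.2]{C}.

\section{The three-curve condition}\label{SecThree}

\subsection{Necessity}
By Lemma~\ref{LineLemma}, the next proposition shows that a) implies both c*) and c).

\begin{prop}\label{Pullback}
Let $\varphi_1,\dots,\varphi_N,\psi$ be a good system. If $u|_\Gamma$ is a uniform limit of maps in $H(Q)$, then a third curve exists. If $\Gamma$ and $\psi$ lie in $Q$, it can be taken in $Q$.
\end{prop}

\begin{proof}
We may assume $F\ne\emptyset$. By transversality, $u|_\Gamma$ passes from one side of $\psi$ to the other at each $x\in F$. After a topological change of coordinates in the target, $\psi$ is a vertical segment traversed upwards. Choose, in this order:
\begin{itemize}
\item short disjoint subarcs $s_x\subset\Gamma$ about the points $x\in F$, whose halves are mapped to opposite sides of $\psi$;
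\item disjoint closed discs $B_j$ centred at $y_j$, which miss the ends of $\psi$ and the images of the ends of all $s_x$;
\item shorter subarcs $s_x'\subset s_x$ about $x$, with $u(s_x')\subset\inter B_j$ for $x\in F_j$.
\end{itemize}
Take $h\in H(Q)$ close enough to $u$ on $\Gamma$. Then $h(\Gamma)$ meets $\psi$ only in the arcs $h(s'_x)$, and for $x\in F_j$ the arc $h(s_x')$ extends along $h(s_x)$ to a cross-cut $c_x$ of $B_j$ joining the left semicircle to the right one. These cross-cuts are disjoint. Number the points of $F$ as $x_1,\dots,x_n$, first according to $j$ and then according to the position of $c_x$ in $B_j$, from bottom to top.

For $0<k<n$, let $\psi_k$ be the open subarc of $\psi$ from its last point on $c_{x_k}$ to its next point on $c_{x_{k+1}}$. The arcs $h^{-1}(\psi_k)$ are disjoint and miss $\Gamma$. The $k$-th one runs from $s'_{x_k}$ to $s'_{x_{k+1}}$, and consecutive ones meet their common arc $s'_x$ from opposite sides. Thicken them, and add thin one-sided collars along the arcs $s_x'$. This gives disjoint domains $O_0,\dots,O_n$ in $\er^2\setminus\Gamma$ such that $O_{k-1}$ and $O_k$ contain the two collars of $s'_{x_k}$.

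Since $\Gamma$ has a non-zero derivative at $x_k$, a short normal segment through $x_k$ has one half in $O_{k-1}$ and the other in $O_k$. Join these segments by polygonal arcs in the domains $O_k$ and erase loops. The result is a third curve.

Suppose finally that $\Gamma,\psi\subset Q$. Two curves in $Q$ cannot be transversal at a point of $\partial Q$, so all $y_j$ are interior points, and we take $B_j\subset\inter Q$. As $h^{-1}(\psi)\subset Q$, the domains $O_k$ can be chosen in $\inter Q$.
\end{proof}

\subsection{Sufficiency}\label{Suff}
We prepare the proofs for c*) and d*) together. Let $\Gamma$ be a finite union of segments lying on distinct admissible lines. Its \emph{vertices} are their ends and intersection points. A horizontal or vertical line in the target is \emph{regular} if only finitely many points of $\Gamma$ are mapped to it, none of them is a vertex, and at each of them $u|_\Gamma$ has a derivative transversal to the line. By the one-dimensional area formula, almost every line is regular. A polygonal arc is \emph{regular} if its sides lie on regular lines and its corners and ends avoid $u(\Gamma)$. Such an arc forms a good system with the segments of $\Gamma$.

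\begin{lemma}\label{Inside}
If {\rm c*)} or {\rm d*)} holds, then $u(\ell\cap Q)\subset Q$ for every admissible line $\ell$.
\end{lemma}

\begin{proof}
Otherwise the path $u(\ell\cap Q)$ leaves some square $Q'=\lambda Q$, $\lambda>1$, bounded by admissible lines. Let $\Gamma$ consist of $\partial Q'$ and a long segment of $\ell$. Take a regular arc $\psi$ outside $Q'$ that meets both $u(\ell\cap Q)$ and $\Gamma\setminus Q'$. Consider a third curve, or the domain $V_1$ for $C_1=\psi$ with $r$ small and $U_\delta\cap\Gamma=\emptyset$. Either is a connected set that has points inside and outside $Q'$ but misses $\partial Q'$, which is absurd.
\end{proof}

Assume from now on that c*) or d*) holds. Let $Q'=\lambda Q$, $\lambda>1$, be bounded by admissible lines; almost every $\lambda$ will do. Let $\Gamma$ be a grid formed by $\partial Q'$ and the parts in $Q'$ of finitely many admissible lines, at least one of which meets $\inter Q'$. To verify (L) it suffices to approximate $u|_\Gamma$ uniformly by maps in $H(Q')$. By Lemma~\ref{Inside},
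\[
u(\Gamma\setminus\partial Q')\subset\inter Q'.
\]

Call a regular arc $\psi$ a \emph{traverse} if its ends lie outside $Q'$, it meets $\partial Q'$ exactly twice, and it meets $u(\Gamma)$ in $\inter Q'$. In the notation of Definition~\ref{DefThree}, we then have $m>2$, $F_1=\{y_1\}$ and $F_m=\{y_m\}$, and $\psi\cap Q'$ is a cross-cut from $y_1$ to $y_m$. Consider the property
\begin{enumerate}
\item[(M)] there is a cross-cut $\gamma$ of $Q'$ from $y_1$ to $y_m$ that meets $\Gamma$ exactly in $F$, crosses $\Gamma$ at each point of $F\cap\inter Q'$, and visits $F_1,\dots,F_m$ in this order.
\end{enumerate}

\begin{lemma}\label{Straighten}
If {\rm (M)} holds for every traverse, then for each $\eps>0$ there is $h\in H(Q')$ with $|h-u|<\eps$ on $\Gamma$.
\end{lemma}

\begin{proof}
\step{1}{Choice of the traverse}
Let $\G$ be a grid on $Q'$ formed by $\partial Q'$ and regular lines, whose cells have diameter less than $\eps$ and whose interior vertices avoid $u(\Gamma)$. The set $u(\Gamma)\cap\G\cap\inter Q'$ is finite, and non-empty for small $\eps$. Take a short segment of $\G$ about each of its points, and string these segments together into a traverse $\psi$. The connecting parts can be made regular because regular lines are dense and each meets $u(\Gamma)$ in a finite set.

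The plane graph $\Lambda=\G\cup(\psi\cap Q')$ is $2$-connected, so its bounded faces are Jordan domains. Each has diameter less than $\eps$ and lies on one side of $\psi$. By construction no interior vertex of $\Lambda$ lies in $u(\Gamma)$, and
\[
\Gamma\cap u^{-1}(\Lambda)=F\cup\partial Q'.
\]

\step{2}{A first homeomorphism}
Let $\gamma$ be given by (M). Because of its order, we can map $\gamma$ homeomorphically onto $\psi\cap Q'$, fixing the ends, so that each $x\in F\cap\inter Q'$ goes into the open edge of $\Lambda$ containing $u(x)$. Extend this map to $h_0\in H(Q')$.

Call the components of $\Gamma\setminus(F\cup\partial Q')$ \emph{pieces}. For each piece $e$, the set $u(e)$ lies in a face $P_e$ of $\Lambda$, and the finite set $A_e=h_0(\overline e\setminus e)$ lies in $\partial P_e$. Moreover $h_0(e)$ and $u(e)$ lie on the same side of $\psi$. Indeed, $h_0=u$ on $\partial Q'$, and along $\Gamma$ both maps change sides exactly at the points of $F$.

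\step{3}{Moving the pieces into their faces}
Fix a face $P$, and let $\Omega$ be the component of $\inter Q'\setminus\psi$ containing it. Two pieces with a common end lie on opposite sides, so the continua $h_0(\overline e)$ with $P_e=P$ are pairwise disjoint subsets of $\overline\Omega$. Hence no two of the sets $A_e$ interlace on $\partial\Omega$. The same holds on $\partial P$, since $P\subset\Omega$ and the common points of the two boundaries have the same cyclic order on both.

Identify $\overline P$ with a round disc. The convex hulls of the sets $A_e$ are then disjoint, so they have disjoint closed convex neighbourhoods $N_e$ in $\overline P$. The points of $A_e$ lie on $\partial N_e$ in the same cyclic order as on $\partial\Omega$. Choose a homeomorphism $\theta_e:\overline\Omega\to N_e$ that fixes them, and define
\[
g=\theta_e\circ h_0\ \text{ on each piece } e,\qquad g=h_0\ \text{ on } F\cup\partial Q'.
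\]
Then $g:\Gamma\to Q'$ is continuous and injective, and $g=\id$ on $\partial Q'$. Since $g(e)\subset P_e$, we have $|g-u|<\eps$.

\step{4}{Extension}
Let $R$ be a cell of $\Gamma$. Each point of $\Gamma\setminus\partial R$ is joined to $\partial Q'$ by a segment in $\Gamma\setminus\partial R$. So $g(\Gamma)$ does not meet the inside of the Jordan curve $g(\partial R)$, and these insides are pairwise disjoint as $R$ varies. Extending $g$ over each cell by the Sch\"onflies theorem gives a continuous injection of $Q'$ into itself that fixes $\partial Q'$. It is therefore onto, and defines the required $h$.
\end{proof}

\begin{thm}\label{ThreeThm}
Conditions {\rm a)} and {\rm c*)} are equivalent, and they imply {\rm c)}.
\end{thm}

\begin{proof}
Only c*)$\,\Rightarrow\,$a) remains. A third curve for $\Gamma$ and a traverse meets $\partial Q'$ only at $y_1$ and $y_m$, and visits all other points of $F$ in between. Since $m>2$, its part between $y_1$ and $y_m$ lies in $Q'$, and it satisfies (M). Apply Lemmas \ref{Straighten} and \ref{LineLemma}.
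\end{proof}

\section{The QM condition}\label{SecQM}

The following theorem completes the proof of Theorem~\ref{Main}.

\begin{thm}\label{QMThm}
Conditions {\rm a)} and {\rm d*)} are equivalent, and they imply {\rm d)}.
\end{thm}

\begin{proof}[Proof of necessity]
Let $U_\delta\supset S$. Choose Jordan domains $W_i\supset C_i$ with disjoint closures contained in $C_i+B(0,r)$. The maps $h_k$ of Lemma~\ref{LineLemma} converge to $u$ uniformly outside $U_\delta$, so $V_i=h_k^{-1}(W_i)$ works for large $k$. The $\INV$ condition required in d) is part of Theorem~\ref{DPPthm}(1).
\end{proof}

\begin{proof}[Proof of sufficiency]
Let $Q'$ and $\Gamma$ be as in Section~\ref{Suff} and let $\psi$ be a traverse. By Lemmas \ref{Straighten} and \ref{LineLemma}, it suffices to prove (M).

\step{1}{The test sets}
Let $\Omega^\pm$ be the components of $Q'\setminus\psi$. Call a component $E$ of $\Gamma\setminus F$ positive or negative according to which of them contains $u(E)$, and pick $p_E\in E$. Let $C^\pm$ be an arc in $\Omega^\pm$ through all the points $u(p_E)$ that lie there. About the points $x\in F$ choose disjoint closed segments $s_x\subset\Gamma$, free of vertices, with $u(s_x)\cap(C^+\cup C^-)=\emptyset$. Each $s_x$ has one end in a positive component and the other in a negative one.

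For $1\le j<m$, let $C_j$ be a parallel copy of an initial part of $\psi$ that ends between $y_j$ and $y_{j+1}$. Take these copies at distinct and sufficiently small distances from $\psi$. Then $C^+,C^-,C_1,\dots,C_{m-1}$ are disjoint arcs. Furthermore $C_j$ meets $u(s_x)$ for every $x\in F_1\cup\dots\cup F_j$, and $\Gamma\cap u^{-1}(C_j)$ lies in the interiors of these segments.

Apply d*) with $U_\delta\cap\Gamma=\emptyset$. For small $r$, compactness shows that the disjoint domains $V^\pm,V_j$ have the following properties:
\begin{itemize}
\item $V^+$ contains $p_E$ for each positive $E$, and meets $\Gamma$ only in positive components and outside the segments $s_x$; likewise for $V^-$;
\item $V_j$ meets the interior of $s_x$ for each $x\in F_1\cup\dots\cup F_j$, and meets no other part of $\Gamma$.
\end{itemize}

\step{2}{The curve}
Remove the interiors of the segments $s_x$ from the positive components, and join their points $p_E$ by polygonal arcs in $V^+$. This gives a polygonal continuum $K^+$. Define $K^-$ in the same way. These continua are disjoint from each other and from every $V_j$. The rest of $\Gamma$ consists of the open segments, each of which runs from $K^+$ to $K^-$.

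On the sphere, exactly one component $A$ of the complement of $K^+\cup K^-$ borders on both continua, and it is an annulus. The open segments cut $A$ into a cycle of discs. Hence there is a Jordan curve in $A$ that crosses each $s_x$ once, at $x$, and meets $\Gamma$ nowhere else. It crosses $\partial Q'$ only at $y_1$ and $y_m$. So one of its two arcs between these points lies outside $Q'$, and the other is a cross-cut $\gamma$ containing $F$.

\step{3}{The order}
The set $V_j$ is connected and lies in $A$, so the segments that it meets are cyclically consecutive. Thus $F_1\cup\dots\cup F_j$ is a block of consecutive points which contains $y_1$ but not its cyclic neighbour $y_m$. It is therefore an initial block along $\gamma$. As this holds for all $j<m$, we have (M).
\end{proof}

\section{Examples}\label{SecEx}

The two examples prove Theorem~\ref{Counter}. Each map is locally Lipschitz outside a finite set $Z$ and satisfies $|Du(x)|\le C+C/\dist(x,Z)$, so it lies in $\Wid$ for all $p<2$. We take for $U_\delta$ any small open neighbourhood of $Z$.

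\subsection{One curve does not suffice}
The three-curve property sees $u$ on only one arc at a time, so it is subject to the phenomenon found in \cite{CPR}. We give a self-contained instance.

\begin{example}\label{ExOne}
There is a map that satisfies c) but not a).
\end{example}

Let $D=\overline{B(0,\frac12)}$, $z=(\frac12,0)$ and $Z=\{z\}$. For $0<t\le\frac\pi2$ let $\omega_t$ be the odd homeomorphism of $[-\pi,\pi]$ that is affine on $[0,t]$ and $[t,\pi]$ and has $\omega_t(t)=\pi-t$. Put $t(r)=\pi\min\{r-\frac12,\frac12\}$ and
\[
u(re^{i\theta})=re^{i\omega_{t(r)}(\theta)}\qquad\text{for } r>\tfrac12 .
\]
This opens a cavity at $z$ and sends the rest of $\partial D$ to $-z$. On $D\setminus Z$ put $u=-z+(f,0)$, where
\[
f(x)=\min\Big\{\frac14,\frac{\frac12-|x|}{|x-z|}\Big\}-\max\Big\{\frac18-|x|,0\Big\}.
\]
On the circle $|x|=\frac18$ we have $f=\frac14$, whereas $f(0)=\frac18$. So $u(0)$ is not in the convex hull of the image of this circle, and $u$ is not a uniform limit of homeomorphisms on the enclosed disc. By Lemma~\ref{LineLemma}, a) fails.

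The first term of $f$ does not decrease along segments directed towards $z$, and it equals $\frac14$ for $|x|\le\frac18$. Going radially out of this small disc, or around it, we see that
\begin{equation}\label{Uphill}
\text{each $x\in D\setminus Z$ is joined to $z$ by a path in $D$ on which $f\ge f(x)$.}
\end{equation}

Let $\varphi$ be a Lipschitz arc avoiding $z$. By Proposition~\ref{Pullback}, c) follows if we approximate $u|_\varphi$ by maps in $H(Q)$. The arc meets almost every circle about $0$ in finitely many points, all of them crossings. After a radial homeomorphism close to the identity, we may assume this for $\partial D$. Then $\varphi\cap D$ consists of finitely many disjoint arcs. Prolonging any that end inside $D$, we may assume that they are disjoint cross-cuts $c_i$ avoiding $z$.

For small $\eta$, replace $t(r)$ by $\max\{t(r),\eta\}$ in the polar formula and use it for all $r\ge0$. We get $h\in H(Q)$ with $h(D)=D$ which is close to $u$ on $\varphi\setminus\inter D$. It maps the ends of $c_i$ to points near $-z$, with second coordinates $a_i<b_i$.

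The intervals $[a_i,b_i]$ are nested or disjoint. If $[a_j,b_j]\subset(a_i,b_i)$, then $c_i$ separates $c_j$ from $z$, so $\max_{c_j}f\le\max_{c_i}f$ by \eqref{Uphill}. Perturb $f|_{c_i}$ slightly to a function $f_i$, zero at the ends and positive elsewhere, so that all these inequalities become strict. Choose a homeomorphism $k_i:c_i\to[a_i,b_i]$, agreeing at the ends with the second coordinate of $h$, which stretches a small neighbourhood of a maximum point of $f_i$ over all the intervals nested in $(a_i,b_i)$. Then the maps
\[
c_i\ni x\mapsto\Big(f_i(x)-\sqrt{\tfrac14-k_i(x)^2},\ k_i(x)\Big)
\]
parametrize disjoint cross-cuts of $D$, are close to $u$, and agree with $h$ at the ends. By the Sch\"onflies theorem we can change $h$ inside $D$ to agree with them. \qed

\subsection{Two continua do not suffice}
With two discontinuities available, the preimage of one continuum can be joined up at the first and the preimage of the other at the second.

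\begin{example}\label{ExTwo}
There is a map that satisfies d) but not a).
\end{example}

\step{1}{The map}
Let $I=[-\frac12,\frac12]$ and let $Y$ be the cross $(I\times\{0\})\cup(\{0\}\times I)$. Let $c_0=(\kappa,\zeta):I\to Y$ be a piecewise linear path with successive vertices
\[
(-\tfrac12,0),\quad(0,0),\quad(0,\tfrac12),\quad(0,-\tfrac12),\quad(0,0),\quad(\tfrac12,0).
\]
Note that $\kappa$ is non-decreasing. There is a Lipschitz monotone map $v$ of $Q$, fixing $\partial Q$, with $v(x)=c_0(x_1)$ on $I^2$. To obtain it, collapse $I^2$ vertically onto the graph of $\zeta$, and then apply a horizontal collapse that equals $(\kappa(x_1),x_2)$ on $I^2$. Both steps are uniform limits of homeomorphisms.

Let $c:I\to Y$ run through $c_0$, return straight from $(\frac12,0)$ to $(-\frac12,0)$, and run through $c_0$ again. Put $\tilde v(x)=c(x_1)$ on $I^2$ and $\tilde v=v$ elsewhere. This map is discontinuous only along the two slits $\Sigma=I\times\{\pm\frac12\}$, which we now pinch to the two points of $Z=\{(0,\pm\frac12)\}$.

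For $0<t\le\frac12$ let $\sigma_t$ be the odd homeomorphism of $[-1,1]$ that is affine on $[0,t]$ and $[t,1]$ and has $\sigma_t(t)=\frac12$. The formula
\[
w(x)=(\sigma_t(x_1),x_2),\qquad t=\big||x_2|-\tfrac12\big|,
\]
extends to a homeomorphism of $Q\setminus Z$ onto $Q\setminus\Sigma$ that fixes $\partial Q$. Define $u=\tilde v\circ w$.

We have $u(s,0)=c(s)$ for $s\in I$. On two disjoint intervals, $c$ traverses the two bars of the cross, so it is not a uniform limit of injective paths. By Lemma~\ref{LineLemma}, a) fails.

\step{2}{Separation of pairs}
Let $C_1,C_2$ be disjoint non-separating continua and let $U\supset Z$ be open. We find disjoint non-separating continua that coincide with $u^{-1}(C_1)$ and $u^{-1}(C_2)$ outside $U$. Small Jordan neighbourhoods of them then serve as $V_1,V_2$.

By the Sch\"onflies theorem some $w'\in H(Q)$ equals $w$ outside $U$ and maps $U$ onto a neighbourhood $U'$ of $\Sigma$. So it is enough to find disjoint non-separating continua $K_i$ with
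\begin{equation}\label{Kgoal}
K_i\setminus U'=\tilde v^{-1}(C_i)\setminus U'.
\end{equation}
Monotone maps fixing $\partial Q$, extended by the identity, pull back connected sets to connected sets, and hence non-separating continua to non-separating continua. If $Y$ misses $C_1\cup C_2$, or lies in one $C_i$, we can therefore take $K_i=v^{-1}(C_i)$.

Otherwise there is an interval $(a,b)\subset I$ on which $c_0$ avoids $C_1\cup C_2$ such that, after renumbering, $c_0(a)\in C_1$ if $C_1$ meets $Y$, and $c_0(b)\in C_2$ if $C_2$ meets $Y$. Let $(a_1,b_1)$ and $(a_2,b_2)$ be the corresponding parameter intervals in the two runs of $c$ through $c_0$. Choose an increasing homeomorphism $\tau$ of $I$ that maps $(a_1,b_2)$ onto $(a,b)$ and satisfies $c_0\circ\tau=c$ elsewhere.

Choose $0<t_1<t_2<\frac12$ with $I\times\{t_1\le|x_2|\le\frac12\}\subset U'$, and $\Theta\in H(I^2)$ equal to $(\tau(x_1),x_2)$ on $I\times[-t_2,t_2]$. The monotone map $g=v\circ\Theta$ avoids $C_1\cup C_2$ on $R=(a_1,b_2)\times[-t_2,t_2]$ and equals $\tilde v$ outside $R\cup U'$. With $T_i=c^{-1}(C_i)\cap[b_1,a_2]$, put
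\begin{align*}
K_1&=g^{-1}(C_1)\cup\big([a_1,a_2]\times\{t_2\}\big)\cup\big(T_1\times[-t_1,t_2]\big),\\
K_2&=g^{-1}(C_2)\cup\big([b_1,b_2]\times\{-t_2\}\big)\cup\big(T_2\times[-t_2,t_1]\big),
\end{align*}
omitting the added comb if $C_i$ misses $Y$. The two combs are disjoint. Each lies in $R$ except for one point, at which it is attached to $g^{-1}(C_i)$. A one-point union of non-separating continua is non-separating, by Janiszewski's theorem. So the $K_i$ are disjoint non-separating continua, and they satisfy \eqref{Kgoal}.

\step{3}{The $\INV$ condition}
The image of a small punctured neighbourhood of a point of $Z$ contains $Y$ and lies close to $Y$. Since $Y$ is non-separating, $u_{\rm multi}=Y$ on $Z$. The preimage of a point $y\notin Y$ is the continuum $w^{-1}(v^{-1}(y))$.

For $y\in Y$ the preimage is $u^{-1}(y)\cup Z$. It is the decreasing intersection of the sets $u^{-1}(y)\cup\overline U$, where $U$ is a pair of shrinking discs about $Z$. Each of these sets is a continuum, by Step~2 with $C_1=\{y\}$ and because $u^{-1}(y)$ meets both discs. So all preimages of points are connected, and Theorem~\ref{DPPthm}(3) gives $\INV$. \qed

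\end{document}
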